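\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Rint}{\mathcal{R}^{\mathrm{int}}}
\newcommand{\Slog}{\mathcal{S}}
\newcommand{\pgm}{\mathcal{M}}
\newcommand{\pgn}{\mathcal{N}}
\newcommand{\fil}{\mathrm{Fil}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\thesection}{\Roman{section}}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}

\title[An elementary proof of Berger's equivalence]
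{Filtered $(\phi,N)$-modules and $p$-adic differential equations:
an elementary proof of Berger's equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11F80, 12H25, 14F30}
\keywords{Filtered $(\phi,N)$-modules, $(\phi,\Gamma)$-modules, Robba ring,
$p$-adic monodromy}

\begin{document}

\begin{abstract}
Berger showed that filtered $(\phi,N,G_K)$-modules are equivalent to
$(\phi,\Gamma_K)$-modules over the Robba ring with locally trivial
connection. His proof quotes the $p$-adic local monodromy theorem. We prove
the equivalence, monodromy theorem included, from basic properties of the
rings involved.

The new step splits a differential module by the spectral projectors of a
single differential operator, which is estimated at only two radii. It takes
the place of the slope filtration and decomposition theorems used in earlier
proofs.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
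\tableofcontents

\section*{Introduction}

Let $K$ be a complete discretely valued field of characteristic $0$ whose
residue field is perfect of characteristic $p$. We write $G_K$ for its
absolute Galois group, $K_n=K(\mu_{p^n})$ for $1\leq n\leq\infty$, and
$\Gamma_K=\mathrm{Gal}(K_\infty/K)$.

\subsection*{Filtered $(\phi,N,G_K)$-modules and $(\phi,\Gamma_K)$-modules}
In \cite{Ber08}, Berger attaches to every filtered $(\phi,N,G_K)$-module $D$
a $(\phi,\Gamma_K)$-module $\pgm(D)$ over the Robba ring
$\R_K=\mathbf{B}^\dagger_{\mathrm{rig},K}$. The definitions are recalled in
chapter \ref{chIV}. Our purpose is to give a simpler proof of his main
theorem.

\begin{thA}
The functor $D\mapsto\pgm(D)$ is an exact $\otimes$-functor. It is an
equivalence between filtered $(\phi,N,G_K)$-modules and
$(\phi,\Gamma_K)$-modules over $\R_K$ with locally trivial connection.
\end{thA}

The hard part is essential surjectivity. Berger obtains it by quoting the
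$p$-adic local monodromy theorem of Andr\'e, Kedlaya and Mebkhout.

\begin{thB}
A differential module over the Robba ring which has a Frobenius structure
becomes a successive extension of trivial modules over a finite extension of
the Robba ring.
\end{thB}

Nearly all the difficulty of theorem A lies in theorem B, so we prove that
too, and this is where the simplification takes place.

\subsection*{Earlier proofs}
Each proof of the monodromy theorem known to us rests on a large structure
theory.
\begin{enumerate}
\item Andr\'e \cite{And02} and Mebkhout \cite{Meb02} use the theory of
Christol and Mebkhout \cite{CM97,CM00}, in particular their decomposition
theorem. The later proof in \cite{Ked15} (see also \cite{Ked22}) uses refined
decompositions over annuli and a Tannakian finiteness theorem. Those
decompositions are built from cyclic vectors, Frobenius antecedents and
descendants, and the variation of the subsidiary radii.
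\item Kedlaya \cite{Ked04} uses his slope filtration theorem and Tsuzuki's
theorem on unit-root isocrystals \cite{Tsu98}.
\item On the Galois side, Colmez \cite{Col08} and Fargues and Fontaine
\cite{FF18} use a theorem of Sen together with the classification of
$\phi$-modules, or of vector bundles on the curve. The recent geometric proof
\cite{ABLRS} uses analytic de Rham stacks of Fargues--Fontaine curves.
\end{enumerate}
None of these tools is needed below. Besides textbook algebra and analysis, we
quote only the properties of rings listed as (R1)--(R3) in \S\ref{robba} and
(C1)--(C3) in \S\ref{cyclo}.

\subsection*{Spectral projectors}
A differential module $M$ with Frobenius structure has a highest slope
$\beta\geq0$: its solutions at the generic point of radius $\rho$ have radius
of convergence $\rho^{1+\beta}$. The central step is the following.

\begin{thC}
Assume that the field of constants contains $\mu_p$ and has algebraically
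closed residue field. Let $M$ have a Frobenius structure, trivial determinant
and rank $d$ prime to $p$. If $M$ stays indecomposable over every tame
extension, then $\beta=0$.
\end{thC}

If $\beta>0$, we let $m$ be a large power of $p$ and consider
\[
\Theta=(\zeta_p-1)^{-p}\,X^{pm(1+\beta)}\,\frac{p!}{(pm)!}
\Bigl(\frac{d}{dX}\Bigr)^{pm}.
\]
For a suitable norm on differential operators, $\Theta$ has norm $1$ and all
commutators are small. A linear relation between $v,\Theta v,\dots,\Theta^dv$
at each of the two ends of a closed annulus then confines the spectrum of
$\Theta$ to finitely many residue classes. The corresponding projectors are
automatically linear and horizontal, so there is only one class $\mu$, and it
is nonzero. On the determinant the class is $d\mu$, which forces $p\mid d$.

Theorem C can be deduced from the known decomposition theorems. As far as we
know, the proof just outlined, given in chapter \ref{chII}, is new. The closest
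results are the refined decompositions of Xiao \cite{Xia12} and Kedlaya
\cite{Ked15}, and Azzouz's decomposition by the spectrum of the connection at a
point \cite{Azz21}. The partially divided powers that we use are Berthelot's
\cite{Bth96}.

The other steps adapt known arguments, and we prove them in the form we need.
The highest slope and the case $\beta=0$ are due to Christol and Mebkhout
\cite{CM00,CM97}. For the latter we follow Dwork's method \cite{Dwo97},
\cite[ch.~13]{Ked22}, with the bound of Dwork and Robba \cite{DR80}. The rank
one case is Crew's \cite{Cre87}. The use of $\mathrm{End}(M)$ to reach a rank
prime to $p$ comes from the proofs of Andr\'e and Mebkhout (see \cite{Col03}).
Chapter \ref{chIV} follows Berger's construction, without quoting any of its
lemmas. The further results of \cite{Ber08}, on admissibility and Frobenius
slopes, are not part of theorem A and are not treated here.

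\section{Reminders and complements}\label{chI}

In chapters \ref{chI} to \ref{chIII}, $F$ is a complete discretely valued field
of characteristic $0$, with uniformizer $\varpi$ and perfect residue field $k$
of characteristic $p$. We normalize by $|p|=1/p$ and put $\omega=1/(p-1)$. Some
statements are made under the following hypothesis, which is removed in
\S\ref{monod}:
\begin{equation}\label{H}
k\text{ is algebraically closed and }F\text{ contains a primitive $p$-th root
of unity }\zeta_p.\tag{H}
\end{equation}

\subsection{The Robba ring}\label{robba}
For $r>0$ put $|\sum a_iX^i|_r=\max|a_i|p^{-ri}$. If $J\subset(0,\infty)$ is an
interval, $\R_J$ is the ring of Laurent series over $F$ such that
$|a_i|p^{-ri}\to0$ as $i\to\pm\infty$, for all $r\in J$. The norms $|\cdot|_r$
are multiplicative and log-convex in $r$. For $J=[r_1,r_2]$, the ring $\R_J$ is
complete for $|\cdot|_J=\max(|\cdot|_{r_1},|\cdot|_{r_2})$. The Robba ring is
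$\R=\bigcup_r\R_{(0,r]}$, and $\Rint$ is its subring of series with
coefficients in $\OO_F$. We write $\partial=d/dX$ and $\theta=X\partial$. Note
that $|\partial^n(a)/n!|_r\leq p^{rn}|a|_r$.

If $r$ is irrational, every nonzero element of $\R_r=\R_{[r,r]}$ has a single
dominant monomial. Hence \emph{$\R_r$ is a complete valued field with residue
field $k$} and value group $|F^\times|\,p^{r\ZZ}$.

A \emph{Frobenius lift} is a map $\phi(\sum a_iX^i)=\sum\sigma(a_i)\phi(X)^i$ on
$\R$. Here $q>1$ is a power of $p$, $\sigma$ is an isometric automorphism of $F$
inducing $x\mapsto x^q$ on $k$, and $\phi(X)\in X^q+\varpi\Rint$. We use the
following standard facts.
\begin{enumerate}
\item[(R1)] The ring $\R$ is a B\'ezout domain. Every vector bundle on an
annulus $0<v_p(X)\leq r$, with $r\in\QQ$, is free (\cite{Laz62},
\cite[\S3]{Ked05}).
\item[(R2)] Every unit of $\R$ can be written $cX^ju_+u_-$ with $c\in F^\times$,
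$j\in\ZZ$, $u_+\in1+X\OO_F[\![X]\!]$ and
$u_-\in\R\cap(1+\varpi X^{-1}\OO_F[\![X^{-1}]\!])$ (\cite{Laz62,Mot77}).
\item[(R3)] The ring $\Rint$ is a henselian discrete valuation ring with
uniformizer $\varpi$ and residue field $k(\!(X)\!)$. A finite separable
extension $k'(\!(X')\!)$ of $k(\!(X)\!)$ thus lifts to an unramified extension
of $\Rint$. Its tensor product with $\R$ is the Robba ring $\R'$ in a variable
$X'$, over the unramified extension of $F$ with residue field $k'$. Frobenius
lifts extend to $\R'$, and $dX/dX'$ is a unit (\cite{Mat95},
\cite[\S3]{Ked05}).
\end{enumerate}
A \emph{finite extension} of $\R$ always means a ring $\R'$ as in (R3). A
\emph{tame extension} is one of the form $\R[X^{1/b}]$ with $p\nmid b$.

\subsection{Differential modules}\label{diffmod}
A differential module is a finite free $\R$-module $M$ with an additive
operator $\partial$ satisfying the Leibniz rule. Elements killed by $\partial$
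are called horizontal. They form an $F$-space of dimension at most the rank.

A finitely presented module with such an operator is automatically free.
Indeed, its Fitting ideals are principal and stable under $\partial$, and a
nonzero $a$ dividing $\partial a$ has no zeros near the boundary, so is a unit.
The module is therefore projective, and hence free by (R1). It follows that
differential modules form an abelian category whose objects have finite length.

A \emph{Frobenius structure} on $M$ is a horizontal isomorphism
$\phi^*M\simeq M$ for some Frobenius lift $\phi$. We also write $\phi$ for the
resulting semilinear map of $M$.

\begin{lemm}\label{factors}
If $M$ has a Frobenius structure, so do its Jordan--H\"older factors and its
indecomposable summands.
\end{lemm}

\begin{proof}
The functor $\phi^*$ is exact and preserves ranks. It turns a composition
series of $M$ into a strict filtration of $\phi^*M\simeq M$ of the same length,
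which is again a composition series. So $\phi^*$ permutes the classes of the
factors, and a power of $\phi^*$ fixes them. For summands, use the
Krull--Schmidt theorem in the same way.
\end{proof}

\subsection{The highest slope}\label{slope}
A basis $e_1,\dots,e_d$ of $M$ defines differential modules
$M_J=\bigoplus\R_Je_i$ and $M_r=\bigoplus\R_re_i$, for $J$ and $r$ in some
interval $(0,r_0]$. We give them the sup norms. Put
\[
T_n=\frac{X^n\partial^n}{n!}=\binom{\theta}{n},\qquad
f_M(r)=\max\Bigl(0,\ \limsup_n\frac1n\log_p|G_n|_r\Bigr),
\]
where $G_n$ is the matrix of $T_ne_1,\dots,T_ne_d$ and $\log_p$ is the real
logarithm in base $p$. The function $f_M$ is finite and convex. The number
$p^{-f_M(r)}$ is the radius of convergence, capped at $1$, of the Taylor series
$\sum G_nh^n$. By the Leibniz rule, the operator norm of $T_n$ on $M_r$ lies
between $|G_n|_r$ and $\max_{j\leq n}|G_j|_r$. It can thus replace $|G_n|_r$ in
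the definition, and the germ of $f_M$ at $0$ does not depend on the basis.

\begin{prop}\label{linear}
Let $M\neq0$ have a Frobenius structure. Then it has one for a lift with
$\phi(X)=X^q$, and there is a real number $\beta=\beta(M)\geq0$ such that
$f_M(r)=\beta r$ for all small $r$. Passing to the tame extension $\R[X^{1/b}]$
multiplies $\beta$ by $b$.
\end{prop}

\begin{proof}
Write $f=f_M$ and $\phi(X)=X^qw(X)$. There is $c\in(0,1]$ such that
$|w-1|_r\leq p^{-c}$ for small $r$, and then $|\phi(a)|_{r/q}=|a|_r$. By the
chain rule, the Taylor series of $\phi^*M$ is
\[
\sum\phi(G_n)u^n,\qquad u=(1+h)^q\,\frac{w(X(1+h))}{w(X)}-1.
\]
On the disc $|h|\leq p^{-s}$ we have $|u|\leq p^{-\min(qs,s+c)}$. Hence
$f(r/q)\leq\max(f(r)/q,f(r)-c)$ for small $r$. As $f$ is bounded on compact
intervals, $f(r)\to0$ when $r\to0$.

Let $\phi_0$ be the lift with the same $\sigma$ and with $\phi_0(X)=X^q$. Since
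$f(r)<c$ for small $r$, Taylor's formula
$1\otimes v\mapsto\sum(w-1)^n\otimes T_nv$ converges. It defines a horizontal
map $\phi^*M\to\phi_0^*M$, whose inverse is given by the same formula with
$w^{-1}$. So we may assume that $w=1$.

Take $r$ small, with $f(r)<1$, and let $0<s<1/q$. For the Gauss norm of the disc
$|h|\leq p^{-s}$ we have $|u-h^q|<|h^q|$. The elements $h^iu^n$ with $0\leq i<q$
and $n\geq0$ therefore form an orthogonal basis of the series converging on this
disc. Expansions in this basis do not change when $s$ increases, and for
$s>f(r)/q$ the Taylor series of $\phi^*M$ has the expansion $\sum\phi(G_n)u^n$.
So that series converges on $|h|\leq p^{-s}$ if and only if
$|G_n|_rp^{-qsn}\to0$. This gives $f(r/q)=f(r)/q$. The function $f(r)/r$ is
nondecreasing by convexity, and it is invariant under $r\mapsto r/q$, so it is
constant.

For the tame extension, the substitution is $u=(1+h)^b-1$, an automorphism of
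every disc $|h|\leq p^{-s}$. The new function is therefore $r\mapsto f(br)$.
\end{proof}

\section{Modules of positive slope}\label{chII}

The aim of this chapter is to prove theorem C. In the first two paragraphs, $M$
has a Frobenius structure, a fixed basis $e_1,\dots,e_d$, and slope $\beta>0$.
We fix an irrational $r$ small enough that $f_M(r)=\beta r$. We write $H=\R_r$,
$V=M_r$ and $|\cdot|=|\cdot|_r$. The spectral radius of a bounded $F$-linear
operator $P$ on $V$ is denoted by $\rho(P)$.

\subsection{A norm with small commutators}\label{norms}
Let $m$ be a power of $p$ such that $\lambda_0=p^{\beta r-\omega/m}>1$. For
$\lambda\geq1$, define a norm on the ring $H[\partial]$ of differential
operators by
\[
\partial_n=\lfloor n/m\rfloor!\,\frac{\partial^n}{n!},\qquad
\Bigl\|\sum a_n\partial_n\Bigr\|_\lambda=\max|a_n|(p^r\lambda)^n .
\]
We abbreviate $\|\cdot\|_{\lambda_0}$ to $\|\cdot\|$. For fixed $P$, the number
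$\|P\|_\lambda$ is continuous in $\lambda$.

\begin{lemm}\label{comm}
For $P,Q\in H[\partial]$ we have
\[
\|PQ\|_\lambda\leq\|P\|_\lambda\|Q\|_\lambda\qquad\text{and}\qquad
\|PQ-QP\|_\lambda\leq\lambda^{-1}\|P\|_\lambda\|Q\|_\lambda .
\]
\end{lemm}

\begin{proof}
The valuation of $n!/\lfloor n/m\rfloor!$ is
$\sum_{1<p^i\leq m}\lfloor n/p^i\rfloor$, which is superadditive in $n$. Hence
$\partial_n\partial_l=\partial_l\partial_n\in\Zp\,\partial_{n+l}$. For $b\in H$,
\[
\partial_n\,b=\sum_{j=0}^n\frac{\lfloor n/m\rfloor!}{\lfloor(n-j)/m\rfloor!}\,
\frac{\partial^j(b)}{j!}\,\partial_{n-j},
\]
and the $j$-th term has norm at most $\lambda^{-j}|b|\,\|\partial_n\|_\lambda$.
So $a\partial_n\cdot b\partial_l$ equals $ab\,\partial_n\partial_l$ up to terms
of norm at most $\lambda^{-1}\|a\partial_n\|_\lambda\|b\partial_l\|_\lambda$.
Both inequalities follow.
\end{proof}

By the definition of $f_M$, the operator norms on $V$ satisfy
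$\limsup|\partial^n/n!|^{1/n}=p^{r+\beta r}$. Since $|n!|^{1/n}\to p^{-\omega}$,
we get $\rho(\partial)=p^{r+\beta r-\omega}$ and
$\limsup|\partial_n|^{1/n}=p^r\lambda_0$. For each $\lambda>\lambda_0$ there is
therefore a constant $C_\lambda$ such that
\begin{equation}\label{bounded}
|Pv|\leq C_\lambda\|P\|_\lambda|v|\qquad(P\in H[\partial],\ v\in V).
\end{equation}
For $\lambda>\lambda_0$ we introduce the quotient norm
\[
\nu_\lambda(v)=\inf\Bigl\{\max_i\|Q_i\|_\lambda\ :\ v=\sum Q_ie_i,\
Q_i\in H[\partial]\Bigr\}.
\]
It is a norm on the $H$-vector space $V$, with
$C_\lambda^{-1}|v|\leq\nu_\lambda(v)\leq|v|$. We write $\nu_\lambda(P)$ for the
corresponding operator norm. Then $\rho(P)\leq\nu_\lambda(P)\leq\|P\|_\lambda$,
so that $\rho(P)\leq\|P\|$.

Finally, let $V_{<c}$ be the set of sums $\sum Q_ie_i$ with all $\|Q_i\|<c$. It
contains every $v$ with $|v|<c$, and $PV_{<c}\subset V_{<c\|P\|}$ for $P\neq0$.
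The next lemma says that, like a linear map, an operator is small as soon as it
is small on a basis.

\begin{lemm}\label{small}
Suppose that $\|P\|\leq c$ and that $Pe_i\in V_{<c}$ for all $i$. Then
$\limsup_{\lambda\downarrow\lambda_0}\nu_\lambda(P)<c$. In particular
$\rho(P)<c$.
\end{lemm}

\begin{proof}
We have $P\sum Q_ie_i=\sum(PQ_i-Q_iP)e_i+\sum Q_i(Pe_i)$. By lemma \ref{comm},
\[
\nu_\lambda(P)\leq\max\bigl(\lambda^{-1}\|P\|_\lambda,\
\max_i\nu_\lambda(Pe_i)\bigr).
\]
Let $\lambda$ tend to $\lambda_0>1$.
\end{proof}

We apply this to $E=\partial_{pm}=p!\,\partial^{pm}/(pm)!$. The valuation of
$(pm)!/p!$ is $(pm-p)\omega$, so
\[
\rho(E)=p^{pm(1+\beta)r-p\omega}=\|E\| .
\]
Lemma \ref{small} with $P=E^n$ now gives the following.

\begin{coro}\label{exact}
There is no $n$ such that $E^ne_i\in V_{<\|E\|^n}$ for all $i$.
\end{coro}

\begin{coro}\label{rational}
The slope $\beta$ is rational.
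\end{coro}

\begin{proof}
Suppose not, and choose $r\notin\QQ(\beta)$. Then no positive power of $\|E\|$
lies in $|H^\times|$. For each $i$, take a nontrivial relation
$\sum_{j=0}^da_jE^je_i=0$ over $H$. The nonzero numbers $|a_j|\,\|E\|^j$ are
distinct. If $j$ is the index of the largest, then $E^je_i\in V_{<\|E\|^j}$, and
so $E^de_i\in V_{<\|E\|^d}$. This contradicts corollary \ref{exact}.
\end{proof}

\subsection{The operator $\Theta$}\label{theta}
Assume \eqref{H}, and assume that $m\beta\in\ZZ$. Put
\[
\Theta=\alpha E,\qquad \alpha=(\zeta_p-1)^{-p}X^{pm(1+\beta)} .
\]
This operator does not depend on $r$, and $\|\Theta\|=1$. Fix a set
$\Sigma\subset\OO_F$ of representatives of $k$.

\begin{lemm}\label{finite}
There is a monic polynomial $Q$ with all its roots in $\Sigma$ such that
$\rho(Q(\Theta))<1$.
\end{lemm}

\begin{proof}
For each $i$, take a nontrivial relation $\sum_{j=0}^da_j\Theta^je_i=0$ over
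$H$. Scale it so that $\max|a_j|=1$ and the reduction of $\sum a_jT^j$ is monic.
The residue field of $H$ is $k$, so this reduction lifts to a monic polynomial
$Q_i$ with roots in $\Sigma$. Then $\|Q_i(\Theta)-\sum a_j\Theta^j\|<1$, whence
$Q_i(\Theta)e_i\in V_{<1}$. Apply lemma \ref{small} to $Q(\Theta)$, where
$Q=\prod Q_i$.
\end{proof}

\begin{lemm}\label{trace}
Suppose that $e_1\wedge\dots\wedge e_d$ is horizontal, and that for some
$\mu\in\OO_F$ and $n\geq1$ we have $|(\Theta-\mu)^ne_i|<1$ for all $i$. Then $p$
divides $d$.
\end{lemm}

\begin{proof}
If $|\mu|<1$, then $\|(\Theta-\mu)^n-\alpha^nE^n\|<1$ by lemma \ref{comm}. This
gives $\alpha^nE^ne_i\in V_{<1}$ for all $i$, contrary to corollary \ref{exact}.
So $|\mu|=1$, and it suffices to show that $|d\mu|<1$.

By lemma \ref{small}, there is $c\in[1/p,1)$ such that
$\nu_\lambda((\Theta-\mu)^n)\leq c$ for all $\lambda>\lambda_0$ close to
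$\lambda_0$. Fix such a $\lambda$, so close to $\lambda_0$ that
$\eta=\|\Theta\|_\lambda\geq1$ satisfies $c\eta^{dn}<1$. Call
$\prod\nu_\lambda(v_i)$ the \emph{size} of a tuple $v=(v_1,\dots,v_d)$ in $V^d$,
and let $\det(v)\in H$ be its determinant in the basis $(e_i)$. Let $B$ be the
least constant such that $|\det(v)|\leq B\cdot\mathrm{size}(v)$ for all $v$.
Then $0<B<\infty$.

As $e_1\wedge\dots\wedge e_d$ is horizontal, the Leibniz rule gives
\[
\Theta\det(v)=\sum_{n_1+\dots+n_d=pm}\frac{p!}{\prod_i\lfloor n_i/m\rfloor!}\;
\alpha\det(\partial_{n_1}v_1,\dots,\partial_{n_d}v_d).
\]
The numerical coefficient is divisible by $p$ unless some $n_i$ equals $pm$.
Therefore
\[
(\Theta-d\mu)\det(v)=\sum_{i=1}^d\det(v_1,\dots,(\Theta-\mu)v_i,\dots,v_d)
+\text{error terms}.
\]
The $d$ displayed tuples have size at most $\eta\cdot\mathrm{size}(v)$. Each
error term is the determinant of a tuple of size at most
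$p^{-1}\eta\cdot\mathrm{size}(v)$. Apply this formula $dn$ times. Each resulting
tuple has either passed through an error term, or has had one of its entries hit
at least $n$ times by $\Theta-\mu$. Hence
\[
|(\Theta-d\mu)^{dn}\det(v)|\leq c\eta^{dn}B\cdot\mathrm{size}(v).
\]
On $H$ itself, $\Theta$ has operator norm at most
$\|\Theta\|_1=\lambda_0^{-pm}<1$. If $|d\mu|=1$, then $\Theta-d\mu$ is an
isometry of $H$, and we obtain $B\leq c\eta^{dn}B<B$, which is absurd.
\end{proof}

\subsection{Spectral projectors}\label{proj}
We now prove theorem C.

\begin{theo}\label{wild}
Assume \eqref{H}. Let $M$ have a Frobenius structure, trivial determinant and
rank prime to $p$. If $M$ is indecomposable over every tame extension of $\R$,
then $\beta(M)=0$.
\end{theo}

\begin{proof}
Suppose that $\beta>0$. By corollary \ref{rational} and proposition
\ref{linear}, we may assume after a tame extension that $\beta\in\ZZ[1/p]$.
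Choose a basis with $e_1\wedge\dots\wedge e_d$ horizontal, and a small
irrational $r_2$. The horizontal endomorphisms of $M_{[r_1,r_2]}$ form a
finite-dimensional $F$-space which decreases as $r_1\to0$. So we can choose an
irrational $r_1<r_2$ such that all of them converge on $(0,r_2]$. With
$J=[r_1,r_2]$, the module $M_J$ then has no horizontal idempotent other than $0$
and $1$.

Choose $m$ with $m\beta\in\ZZ$ and $m\beta r_1>\omega$, so that the two previous
paragraphs apply at both $r_1$ and $r_2$. The norm of an element of
$\R_J[\partial]$ acting on $M_J$ is at most the larger of its norms on $M_{r_1}$
and $M_{r_2}$. This has two consequences.
\begin{enumerate}
\item[(a)] Let $Q$ be the product of the polynomials given by lemma \ref{finite}
at $r_1$ and $r_2$. Then $Q(\Theta)^n\to0$ in operator norm on $M_J$. Indeed, at
each end one factor has spectral radius $<1$ and the other has spectral radius
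$\leq1$.
\item[(b)] For $P\in\R_J[\partial]$, the iterated commutators $\ad(\Theta)^nP$
tend to $0$ in operator norm on $M_J$. This follows from lemma \ref{comm} and
\eqref{bounded}, taking at each end a $\lambda>\lambda_0$ with
$\lambda^{-1}\|\Theta\|_\lambda<1$.
\end{enumerate}

By (a) and Euclidean division by $Q$, the action of $\OO_F[T]$ on $M_J$ through
$T\mapsto\Theta$ is bounded, and it extends to
\[
\varprojlim_n\OO_F[T]/(Q^n)=\prod_{Q(\mu)=0}\OO_F[\![T-\mu]\!].
\]
We obtain bounded $F$-linear projectors $\eps_\mu$ with sum $1$. They commute
with $\Theta$, and each $(\Theta-\mu)\eps_\mu$ is topologically nilpotent.

Let $\mu\neq\mu'$, and consider the Banach space of bounded operators $Z$ with
$Z=\eps_\mu Z\eps_{\mu'}$. On this space, $\ad(\Theta)$ is the sum of the unit
$\mu-\mu'$ and a topologically nilpotent operator. It is thus invertible, and
the powers of its inverse are bounded. If $P\in\R_J[\partial]$ and
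$Z=\eps_\mu P\eps_{\mu'}$, then $\ad(\Theta)^nZ\to0$ by (b), so $Z=0$.

The $\eps_\mu$ therefore commute with $\R_J$ and with $\partial$. By the choice
of $J$, one of them is the identity. For that $\mu$ we have
$(\Theta-\mu)^ne_i\to0$ for all $i$. Lemma \ref{trace} shows that $p$ divides
the rank, a contradiction.
\end{proof}

\section{Construction of horizontal sections}\label{chIII}

In this chapter we treat modules of slope zero and modules of rank one, and
then deduce theorem B.

\subsection{The Dwork--Robba bound}

\begin{lemm}\label{DR}
If $r$ is irrational and $f_M(r)=0$, then
$|T_nv|_r\leq n^{d-1}\max_{j<d}|T_jv|_r$ for all $v\in M_r$ and $n\geq1$.
\end{lemm}

\begin{proof}
Take $c\in H=\R_r$ with $0<|c|<1$. Let $\Omega$ be the fraction field of the
ring of series in $H[\![h]\!]$ that converge on $|h|\leq|c|$, with its Gauss
norm. Put $\delta=c\,d/dh$. The bound $|\delta^n(g)/n!|\leq|g|$ holds for
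series. It extends to $\Omega$, because $\sum_ng^{-1}\delta^n(g)z^n/n!$ is
multiplicative in $g$.

We claim that, for $u\in\Omega^d$ and $0\leq i\leq n$, the vector $\delta^iu/i!$
is a combination of $u,\delta u,\dots,\delta^{d-1}u$ with coefficients of
absolute value at most $n^{d-1}$. By the Leibniz rule, the claim is unaffected
when $u$ is multiplied by an element of $\Omega^\times$. So we may assume that
the first coordinate of $u$ is $0$ or $1$. Then
$\delta u\in0\oplus\Omega^{d-1}$. For $i\geq1$ we have
$\delta^iu/i!=i^{-1}\delta^{i-1}(\delta u)/(i-1)!$ and $|i^{-1}|\leq n$, and the
claim follows by induction on $d$.

Since $f_M(r)=0$, the series $\tau(v)=\sum T_n(v)h^n$ lies in
$\Omega\otimes_HM_r=\Omega^d$. The $\tau(e_i)$ form a basis, as one sees at
$h=0$. Use the norm on $\Omega^d$ for which this basis is orthonormal. Then
$\tau$ is an isometry, because $\tau(av)=\tau(a)\tau(v)$ and $|\tau(a)|=|a|$ for
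$a\in H$. So $\delta^n\tau(v)/n!=(cX)^n\tau(\partial^nv/n!)$ has norm
$|c|^n|T_nv|_r$. Apply the claim to $u=\tau(v)$ and let $|c|$ tend to $1$.
\end{proof}

\subsection{Modules of slope zero}\label{zero}

\begin{prop}\label{fuchs}
Let $M\neq0$ have a Frobenius structure, trivial determinant and $\beta(M)=0$.
Then $M$ has a nonzero horizontal section over a tame extension of $\R$.
\end{prop}

\begin{proof}
We may take $\phi(X)=X^q$, so that $\theta\phi=q\phi\theta$ on $M$. Choose a
basis with $e_1\wedge\dots\wedge e_d$ horizontal. Choose $r_0$ such that $f_M=0$
on $(0,r_0)$ and the matrix of $\phi$ is invertible on $I=(0,r_0/q)$.

\emph{Weights.} By lemma \ref{DR}, $T_j$ has norm $O(j^{d-1})$ on $M_J$ for each
compact $J\subset(0,r_0)$. The series $\zeta^\theta=\sum_j(\zeta-1)^jT_j$
therefore define an action of $\mu_{p^n}$ on $M_J\otimes_{\Qp}\Qp(\mu_{p^n})$.
For $a\in\Zp$, the projector
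\[
P_{n,a}=p^{-n}\sum_{\zeta\in\mu_{p^n}}\zeta^{-a}\zeta^\theta
\]
is a series in the $T_j$, with coefficients in $\Qp$ of absolute value at most
$p^{n-j/p^n}$. So it acts on $M_J$, with norm $O(p^{nd})$. We say that the
elements of its image have \emph{weight $a$ modulo $p^n$}. A function has weight
$a$ when it involves only the $X^i$ with $i\equiv a$. Weights are preserved by
$\theta$, they add up in determinants by the Leibniz rule, and $\phi$ multiplies
them by $q$.

\emph{A basis of weight vectors.} There are $a_1,\dots,a_d\in\Zp$ with the
following property. If
\[
s_{n,i}=P_{n,a_i}e_i,\qquad w_n=\det(s_{n,1},\dots,s_{n,d}),
\]
then the constant coefficient $c_n$ of $w_n$ satisfies $|c_n|\geq1$ for all $n$.
Indeed $c_0=1$. Once the $a_i$ are chosen modulo $p^n$, the number $c_n$ is the
sum of the values of $c_{n+1}$ over all their lifts modulo $p^{n+1}$, so one
choice gives $|c_{n+1}|\geq|c_n|$. As $c_n\neq0$, the weight $\sum a_i$ of $w_n$
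is $0$ modulo $p^n$.

Call a sequence $(x_n)$ \emph{moderate} if $\log|x_n|_J\leq O(n)$ for every
compact $J\subset I$, and \emph{negligible} if $n^{-1}\log|x_n|_J\to-\infty$ for
every such $J$. We allow $n$ to run through any infinite set of integers. If $g$
involves only the $X^i$ with $|i|\geq l$, and $J'$ contains the
$\eta$-neighbourhood of $J$, then $|g|_J\leq p^{-\eta l}|g|_{J'}$. A moderate
sequence of functions $g_n$ involving only exponents $|i|\geq l_n$, with
$l_n/n\to\infty$, is therefore negligible. This applies to $w_n-c_n$. So for
each $J$ and large $n$, the function $w_n$ is a unit of $\R_J$ with
$|w_n^{-1}|_J\leq1$.

For $x\in\Zp$, let $\langle x\rangle_n$ be the least archimedean absolute value
of an integer congruent to $x$ modulo $p^n$. If $v$ has weight $x$, then by
Cramer's rule its $j$-th coordinate in the basis $(s_{n,i})$ is $w_n^{-1}$ times
a determinant of weight $x-a_j$. This proves:
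\begin{enumerate}
\item[$(*)$] if $(v_n)$ is moderate, $v_n$ has weight $x_n$ modulo $p^n$, and
$\min_j\langle x_n-a_j\rangle_n/n\to\infty$, then $(v_n)$ is negligible.
\end{enumerate}

\emph{The $a_i$ are rational.} The sequences $\phi(s_{n,i})$ are moderate, of
weights $qa_i$. Their determinant is $\phi(w_n)$ times a fixed unit, so its norm
is bounded below. Hence none of them has a negligible subsequence. By $(*)$
there are maps $\pi_n$ from $\{1,\dots,d\}$ to itself such that
$\langle qa_i-a_{\pi_n(i)}\rangle_n=O(n)$. Put $b=q^{d!}-1$. Since
$\pi_n^{d+d!}=\pi_n^d$, iteration gives $\langle q^dba_i\rangle_n=O(n)$. The
least representatives of $q^dba_i$ modulo $p^n$ and modulo $p^{n+1}$ are then
equal for large $n$. So $q^dba_i\in\ZZ$, and hence $ba_i\in\ZZ$.

\emph{Passage to the limit.} We have
$s_{n,i}-s_{n+1,i}=\sum_{0<l<p}P_{n+1,a_i+lp^n}e_i$. For $0<l<p$ and every $j$,
\[
b\,\langle a_i+lp^n-a_j\rangle_{n+1}\geq
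\langle blp^n+b(a_i-a_j)\rangle_{n+1}\geq p^n-O(1).
\]
By $(*)$ the sequence $s_{n,i}$ converges in $M_I$. Its limit $s_i$ has weight
$a_i$ modulo every $p^n$. The determinant of the $s_i$ has weight $0$ modulo
every $p^n$, so it is the nonzero constant $\lim c_n$. Thus the $s_i$ form a
basis of $M$.

Let $a=a_1$, and let $W\subset M$ be the $F$-space of elements having weight $a$
modulo every $p^n$. It contains $s_1$. It is finite-dimensional, because the
$j$-th coordinate of an element of $W$ in the basis $(s_i)$ can involve only the
exponent $a-a_j$. The injective semilinear map $\phi'=X^{-ba}\phi^{d!}$
preserves $W$, so it is bijective on $W$. It satisfies
\[
(\theta-a)\phi'=q^{d!}\phi'(\theta-a).
\]
Comparing absolute values of determinants shows that $\theta-a$ kills some
$v\neq0$ in $W$. Then $X^{-a}v$ is horizontal over $\R[X^{1/b}]$.
\end{proof}

\subsection{Modules of rank one}

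\begin{prop}\label{rankone}
Assume \eqref{H}. A module of rank one with a Frobenius structure becomes
trivial over a finite extension of $\R$.
\end{prop}

\begin{proof}
Take $\phi(X)=X^q$, and let $e$ be a basis, with $\theta e=ge$ and
$\phi(e)=\Phi e$. Then
\[
\theta\Phi/\Phi=q\phi(g)-g.
\]
By (R2) we may scale $\Phi$ so that $\Phi=X^j\Phi_+\Phi_-$. Write
$g=g_++g_0+g_-$ according to the sign of the exponents. The equation gives
$g_0=j/(q-1)$ and $g_+=-\theta U/U$, where
$U=\prod_{n\geq0}\phi^n(\Phi_+)\in1+X\OO_F[\![X]\!]$. Also $g_-=\theta G$, where
$G\in\R$ has only negative exponents, so that $|G|_r$ is bounded as $r\to0$. For
$l=(q-1)p^n$ with $n$ large, $u=U^{-l}X^{lg_0}\exp(lG)$ is therefore a unit of
$\R$, and $\theta u/u=lg$. Scale $u$ to be a unit of $\Rint$. Comparing
logarithmic derivatives gives $\phi(u)=c\,\Phi^lu$ with $c\in\OO_F^\times$.

Choose $s$ with $|\varpi^s|<|l|^2$. Over a finite extension there is an integral
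unit $y$ with $\phi(y)\equiv\Phi y\bmod\varpi^s$. Indeed, successive
approximation leads to $s$ separable equations over the residue field: first
$y^{q-1}=\Phi$, and then equations $xz^q-z=x'$ in $z$. The element $u'=u/y^l$
satisfies $\phi(u')\equiv cu'\bmod\varpi^s$.

Suppose that $u'=a+\varpi^iz$ with $a\in\OO_F$, $z$ integral and $0\leq i<s$.
The congruence shows that the reduction of $(\sigma(\varpi)/\varpi)^iz^q-cz$
lies in $k$. So the reduction of $z$ lies in $k$, and we can increase $i$. By
induction, $u'$ is congruent to a constant modulo $\varpi^s$. By Hensel's lemma,
$u$ is then a constant times $v^l$ for some unit $v$. Thus $\theta v/v=g$, and
$e/v$ is horizontal.
\end{proof}

\subsection{The monodromy theorem}\label{monod}

\begin{prop}\label{section}
A nonzero module $M$ with a Frobenius structure has a nonzero horizontal section
over a finite extension of $\R$.
\end{prop}

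\begin{proof}
Let $d$ be the rank of $M$. We first assume \eqref{H}.

\emph{The case $p\nmid d$.} Among all direct summands of rank prime to $p$ of
$M$ over all finite extensions, choose one, $M'$, of least rank. It is
indecomposable over every further extension, and it has a Frobenius structure by
lemma \ref{factors}. By proposition \ref{rankone} we may assume that its
determinant is trivial. Then $\beta(M')=0$ by theorem \ref{wild}, and
proposition \ref{fuchs} provides the section.

\emph{The case $p\mid d$.} We use induction on $d$, for all fields $F$
satisfying \eqref{H} at once. The endomorphisms of trace zero form a
differential module with Frobenius structure, of rank $d^2-1$ prime to $p$. By
the first case we may assume that the $F$-algebra $F'$ of horizontal
endomorphisms of $M$ is larger than $F$.

If $M$ is not simple, lemma \ref{factors} lets us apply the induction hypothesis
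to a simple submodule. If $M$ is simple, then $F'$ is a division algebra of
finite dimension over $F$. It is a field, since a complete discretely valued
field with algebraically closed residue field has trivial Brauer group
\cite[ch.~XII]{Ser}. Then $M$ is a differential module of rank $d/[F':F]<d$ over
the Robba ring $\R\otimes_FF'$. It is free because it is a direct summand of
$M\otimes_FF'$.

The Frobenius structure induces an automorphism $\sigma'$ of $F'$ extending
$\sigma$, with $\phi(xv)=\sigma'(x)\phi(v)$. As $F'$ has residue field $k$, the
map $\phi\otimes\sigma'$ is a Frobenius lift, and $M$ has a Frobenius structure
over $\R\otimes_FF'$. The finite extensions of this ring are the
$\R'\otimes_FF'$, so the induction hypothesis gives a horizontal section of
$\R'\otimes_\R M$.

\emph{Removal of \eqref{H}.} Let $F^\sharp$ be the completion of
$F^{\mathrm{nr}}(\zeta_p)$, and extend $\sigma$ to it. After extending the
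constants to $F^\sharp$, we find a section over some finite extension. By
Krasner's lemma, every finite separable extension of $\bar k(\!(X)\!)$ is its
compositum with a finite separable extension of $k(\!(X)\!)$. So the section is
defined over a ring obtained from a finite extension $\R'$ of $\R$ by extending
its field of constants $F_1$ to $F^\sharp$. Apply a continuous $F_1$-linear form
$F^\sharp\to F_1$ to all coefficients. This operation is $\R'$-linear and
commutes with $d/dX'$, so it yields a horizontal section of $\R'\otimes_\R M$.
By the Hahn--Banach theorem over the discretely valued field $F_1$, the form can
be chosen to make this section nonzero.
\end{proof}

\begin{proof}[Proof of theorem B]
Pass to a finite extension over which the length of $M$ is maximal. The
Jordan--H\"older factors then stay simple over every further extension. By lemma
\ref{factors} and proposition \ref{section}, each of them acquires a nonzero
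horizontal section, and so becomes trivial.
\end{proof}

\section{Filtered $(\phi,N,G_K)$-modules and $(\phi,\Gamma_K)$-modules}
\label{chIV}

In this chapter we construct the functor $\pgm$ and deduce theorem A from
theorem B. The letter $L$ denotes a finite Galois extension of $K$, with group
$G_{L/K}$. We put $H_L=\mathrm{Gal}(\overline K/L_\infty)$. We write $L_0$ and
$L_0'$ for the maximal absolutely unramified subfields of $L$ and $L_\infty$,
$\sigma$ for their Frobenius, and $\chi$ for the cyclotomic character.

\subsection{The two categories}\label{cyclo}
A $(\phi,N,G_{L/K})$-module is a finite-dimensional $L_0$-space $D$ with a
$\sigma$-semilinear bijection $\phi$, a linear map $N$ such that
$N\phi=p\phi N$, and a semilinear action of $G_{L/K}$ commuting with both. The
map $N$ is nilpotent. Such a module is \emph{filtered} when
$D_K=(L\otimes_{L_0}D)^{G_{L/K}}$ carries a decreasing, exhaustive and separated
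filtration. Letting $L$ grow, with extension of scalars, gives the category of
filtered $(\phi,N,G_K)$-modules. Exact sequences are required to be exact on
each $\fil^i$.

We use the following properties of the rings
$\R_L=\mathbf{B}^\dagger_{\mathrm{rig},L}$ (see \cite{CC99},
\cite[\S\S1, 2, 4]{Ber02} and \cite{Col08}).
\begin{enumerate}
\item[(C1)] The ring $\R_L$ is a Robba ring over $L_0'$ in a variable $X_L$, and
it depends only on $L_\infty$. It has a Frobenius lift $\phi$ and a commuting
action of $G_K/H_L$. It is a finite Galois extension of $\R_K$ with group
$H_K/H_L$. Every finite extension of $\R_K$ embeds in some $\R_L$.
\item[(C2)] There is a unit $X$ of $\R_K^{\mathrm{int}}$, whose reduction has
positive valuation, with $\phi(X)=(1+X)^p-1$ and $g(X)=(1+X)^{\chi(g)}-1$. Put
$t=\log(1+X)$. On each closed annulus near the boundary, $\gamma\in\Gamma_L$
tends to the identity in operator norm as $\gamma\to1$. The Lie algebra acts by
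$\nabla=t\partial_t$, where $\partial_t=(1+X)\,d/dX$ is a unit times $d/dX_L$.
\item[(C3)] Near the boundary, the zeros of $t$ are simple and form a sequence
of closed points $x_n$. For $n\gg0$, a map $\iota_n$ identifies the completed
local ring at $x_n$ with $L_n[\![t]\!]$. These maps are $G_K$-equivariant,
compatible with change of $L$, and equal to $\sigma^{-n}$ on $L_0$. They satisfy
$\iota_n(t)=t/p^n$ and $\iota_{n+1}\circ\phi=\iota_n$, and they turn $\nabla$
into $t\,d/dt$.
\end{enumerate}

A $(\phi,\Gamma_K)$-module is a finite free $\R_K$-module $M$ with commuting
semilinear actions of $\phi$ and $\Gamma_K$, such that $\phi^*M=M$ and
$\Gamma_K$ acts continuously. The last condition means that the matrices of the
$\gamma\in\Gamma_K$ converge on a common annulus and depend continuously on
$\gamma$. By (C2), on each closed annulus and for $\gamma$ close to $1$, we can
define $\nabla=\log(\gamma)/\log\chi(\gamma)$ on $M$, and then
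$\gamma=\exp(\log\chi(\gamma)\nabla)$.

For $n\gg0$, let $M_n$ be the completion of $M$ at $x_n$. It is a free
$K_n[\![t]\!]$-module with actions of $\Gamma_K$ and $\nabla$. The rule
$\iota_n(x)\mapsto\iota_{n+1}(\phi x)$ defines an equivariant isomorphism
\[
\phi_n:K_{n+1}[\![t]\!]\otimes_{K_n[\![t]\!]}M_n\to M_{n+1}.
\]
The connection is \emph{locally trivial} if $M_n[1/t]$ has a basis killed by
$\nabla$ for some such $n$. By means of the $\phi_n$, the same then holds for
all larger $n$.

Let $\Slog_L=\R_L[\ell_X]$, where the variable $\ell_X$ stands for $\log X$. We
set
\[
\phi(\ell_X)=p\ell_X+\log\frac{\phi(X)}{X^p},\qquad
g(\ell_X)=\ell_X+\log\frac{g(X)}{X},\qquad
\iota_n(\ell_X)=\log\iota_n(X),
\]
with $\log p=0$. Let $N$ be the $\R_L$-linear derivation such that
$N(\ell_X)=-p/(p-1)$.

\begin{lemm}\label{logs}
The operator $\partial_t$ is surjective on $\Slog_L$, with kernel $L_0'$.
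Moreover $\Slog_L^{G_L}=L_0$.
\end{lemm}

\begin{proof}
By (R2), $X=cX_L^ju_+u_-$ with $j>0$ and $\log u_\pm\in\R_L$. So $\Slog_L$ is
isomorphic to $\R_L[\log X_L]$ as a differential ring. On $\R_L$, the kernel of
$d/dX_L$ is $L_0'$ and its cokernel is spanned by $1/X_L$. The first assertion
follows by induction on the degree in $\log X_L$. An element fixed by $G_L$ is
killed by $\nabla$, so it lies in $(L_0')^{G_L}=L_0$.
\end{proof}

\subsection{Modification along the zeros of $t$}\label{modif}
A \emph{modification} of a $(\phi,\Gamma_K)$-module $M$ is a finite free
$\R_K$-submodule $M'$ of $M[1/t]$ such that $M'[1/t]=M[1/t]$.

\begin{lemm}\label{lattice}
\begin{enumerate}
\item A modification $M'$ is the set of $x\in M[1/t]$ such that
$\iota_n(x)\in M'_n$ for all $n\gg0$.
\item For $n\gg0$, let $\Lambda_n\subset M_n[1/t]$ be $\Gamma_K$-stable
$K_n[\![t]\!]$-lattices which correspond to one another under the $\phi_n$. There
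is a unique modification $M'$ with $M'_n=\Lambda_n$ for $n\gg0$, and it is a
$(\phi,\Gamma_K)$-module.
\end{enumerate}
\end{lemm}

\begin{proof}
An element of $\R_K[1/t]$ lies in $\R_K$ if and only if it has no pole at $x_n$
for $n\gg0$. This gives (1), and the uniqueness in (2).

If $t^hM_n\subset\Lambda_n\subset t^{-h}M_n$ for one $n$, the same holds for all
larger $n$. On an annulus close to the boundary, consider the sections of
$t^{-h}M$ whose germ at every $x_n$ lies in $\Lambda_n$. Each closed subannulus
contains only finitely many $x_n$, so these sections form a vector bundle with
completions $\Lambda_n$. It is free by (R1), and a basis of it spans $M'$.

In this basis, the matrices of $\phi$ and of the $\gamma\in\Gamma_K$ are
invertible away from the $x_n$. By the hypotheses they are also regular and
invertible at the $x_n$. The matrix of $\gamma$, multiplied by a fixed power of
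$t$, depends continuously on $\gamma$. So does the matrix itself, since the
norms $|\cdot|_r$ are multiplicative.
\end{proof}

\subsection{Construction of $(\phi,\Gamma_K)$-modules}\label{functor}
For a $(\phi,N,G_{L/K})$-module $D$, put
\[
\pgn(D)=(\Slog_L\otimes_{L_0}D)^{N=0,\,H_K}.
\]
The automorphism $\exp(\frac{p-1}{p}\ell_X\otimes N)$ of $\Slog_L\otimes D$ maps
$\R_L\otimes D$ onto the kernel of $N$. By Galois descent and (R1), $\pgn(D)$ is
therefore free over $\R_K$, and
\begin{equation}\label{compare}
\Slog_L\otimes_{\R_K}\pgn(D)=\Slog_L\otimes_{L_0}D .
\end{equation}
The ring $\Slog_L$ is faithfully flat over $\R_K$. So \eqref{compare} shows that
$\pgn(D)$ is a $(\phi,\Gamma_K)$-module, that it does not change when $L$ grows,
and that $\pgn$ is an exact $\otimes$-functor.

Apply $\iota_n\otimes\phi^{-n}$ to \eqref{compare} and take invariants under
$H_K$. As $L_n^{H_K}=K_n$ for $n\gg0$, we find
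\[
\pgn(D)_n=K_n[\![t]\!]\otimes_KD_K .
\]
Here $\Gamma_K$ acts trivially on $D_K$, and $\phi_n$ is the identity on $D_K$.
If $D$ is filtered, Berger's module $\pgm(D)$ is the modification of $\pgn(D)$
that lemma \ref{lattice} attaches to the lattices
\[
\fil^0\bigl(K_n(\!(t)\!)\otimes_KD_K\bigr)
=\sum_it^{-i}K_n[\![t]\!]\otimes_K\fil^iD_K .
\]
Its connection is locally trivial, since $\nabla$ kills $D_K$.

\begin{prop}\label{faithful}
The functor $\pgm$ is an exact and fully faithful $\otimes$-functor.
\end{prop}

\begin{proof}
Bases adapted to the filtrations show that the lattices $\fil^0$ are compatible
with tensor products and with exact sequences. By lemma \ref{lattice}(1), $\pgm$
is then a left exact $\otimes$-functor. Let $D\to D''$ be the surjection in an
exact sequence. The image of $\pgm(D)$ in $\pgm(D'')$ is free by (R1). It is a
modification with the same lattices as $\pgm(D'')$, so it equals $\pgm(D'')$.

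Let $D$ and $D'$ be defined over the same $L$. A morphism $\pgm(D)\to\pgm(D')$
commutes with $\nabla$. At $x_n$ it therefore maps $K_n\otimes D_K$, the kernel
of $\nabla$, into $K_n\otimes D'_K$. By lemma \ref{lattice}(1), it maps
$\pgn(D)$ into $\pgn(D')$. Now \eqref{compare} and lemma \ref{logs} give
$D=(\Slog_L\otimes\pgn(D))^{G_L}$, with its $\phi$, its $N$ and its action of
$G_{L/K}$. So morphisms $\pgn(D)\to\pgn(D')$ correspond bijectively to morphisms
$D\to D'$ of $(\phi,N,G_{L/K})$-modules. Such a morphism maps $\pgm(D)$ into
$\pgm(D')$ exactly when it respects the lattices $\fil^0$, that is, when it
respects the filtrations.
\end{proof}

\subsection{Construction of filtered $(\phi,N,G_K)$-modules}
The following proposition completes the proof of theorem A.

\begin{prop}
Every $(\phi,\Gamma_K)$-module $M$ with locally trivial connection is isomorphic
to $\pgm(D)$ for some filtered $(\phi,N,G_K)$-module $D$.
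\end{prop}

\begin{proof}
The lattices spanned by the kernel of $\nabla$ in $M_n[1/t]$ satisfy the
hypotheses of lemma \ref{lattice}(2). Let $M'$ be the resulting modification. As
$\nabla M'_n\subset tM'_n$, lemma \ref{lattice}(1) shows that $M'$ is stable
under $\partial_t=t^{-1}\nabla$. We have $\partial_t\phi=p\phi\partial_t$ on
both $\R_K$ and $M'$. So $M'$ is a differential module with a Frobenius
structure.

By theorem B and (C1), there is an $L$ such that $\R_L\otimes M'$ is a
successive extension of trivial modules. By lemma \ref{logs},
$\Slog_L\otimes M'$ then has a horizontal basis. In other words, the
$L_0'$-space $D=(\Slog_L\otimes_{\R_K}M')^{\partial_t=0}$ satisfies
\[
\Slog_L\otimes_{L_0'}D=\Slog_L\otimes_{\R_K}M' .
\]
It is stable under $\phi$, $N$ and $G_K$, and $\phi$ is injective on it, hence
bijective. The formula $\gamma=\exp(\log\chi(\gamma)\nabla)$ holds for $\gamma$
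close to $1$, on a fixed closed annulus and in bounded degree in $\ell_X$. So an
open subgroup of $\Gamma_L$ fixes $D$ and $L_0'$. Replace $L$ by $L_n$ with $n$
large, which does not change $\R_L$. Then $G_L$ fixes $D$, and $L_0'=L_0$. Thus
$D$ is a $(\phi,N,G_{L/K})$-module, and
\[
\pgn(D)=(\Slog_L\otimes_{\R_K}M')^{N=0,\,H_K}=M'.
\]

It remains to find the filtration. For $n\gg0$, $M_n$ is a lattice in
$K_n(\!(t)\!)\otimes_KD_K$ which is stable under $\Gamma_K$ and $\nabla$. It lies
between $t^hM'_n$ and $t^{-h}M'_n$ for some $h$, and $\nabla$ acts on
$t^iK_n\otimes D_K$ as multiplication by $i$. Hence $M_n=\prod_it^iW_i$, for an
increasing sequence of subspaces $W_i\subset K_n\otimes D_K$ going from $0$ to
the whole space. Each $W_i$ is stable under $\Gamma_K$. By Galois descent,
$W_i=K_n\otimes_K\fil^{-i}D_K$ for a unique filtration of $D_K$. This filtration
does not depend on $n$, because $\phi_n$ is the identity on $D_K$. The
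modifications $M$ and $\pgm(D)$ of $M'$ now have the same lattices, so they are
equal.
\end{proof}

\appendix

\section{List of notation}
The symbols are listed under the paragraph that introduces them.

\ref{chI}: $F$, $\varpi$, $k$, $\omega$, \eqref{H}.

\ref{robba}: $|\cdot|_r$, $\R_J$, $\R$, $\Rint$, $\partial$, $\theta$, $\R_r$,
$\phi$, $q$.

\ref{slope}: $M_J$, $M_r$, $T_n$, $f_M$, $\beta$.

\ref{norms}: $m$, $\lambda_0$, $\partial_n$, $\|\cdot\|_\lambda$, $\nu_\lambda$,
$V_{<c}$, $E$.

\ref{theta}: $\Theta$, $\alpha$, $\Sigma$.

\ref{zero}: $P_{n,a}$, $\langle x\rangle_n$.

\ref{cyclo}: $D_K$, $\R_L$, $t$, $\nabla$, $\partial_t$, $\iota_n$, $M_n$,
$\phi_n$, $\Slog_L$, $\ell_X$.

\ref{functor}: $\pgn(D)$, $\pgm(D)$.

\end{document}
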